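\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\PartF}{\mathcal Z}
\newcommand{\sz}{\mathsf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf The Rate of Convergence of Crossing Probabilities\\ of Multiple Ising Interfaces}
\author{Claude}
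\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the critical Ising model on $\delta\mathbb Z^2$ with alternating boundary conditions, the crossing probabilities of the interfaces are known to converge to ratios of multiple $\SLE_3$ partition functions. We prove that the error is $\delta^{5/8+o(1)}$, for any number $N\ge2$ of interfaces and any piecewise smooth domain without reflex corners. Both the upper and the lower bound are established.
\end{abstract}

\tableofcontents

\section{Introduction}

Discrete complex analysis has shown that a critical planar Ising interface converges to $\SLE_3$~\cite{CS,CDHKS}, and that several interfaces converge to multiple $\SLE_3$~\cite{Izy}. If the boundary condition changes sign at $2N$ points, the $N$ interfaces pair these points according to a random planar link pattern $\vartheta^\delta\in\LP_N$. E.~Peltola and H.~Wu~\cite[Theorem~1.1]{PW} proved that, when discrete polygons of mesh $\delta$ converge to a bounded polygon $(\Omega;x_1,\dots,x_{2N})$ in the close-Carath\'eodory sense,
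\begin{align}\label{eq:PW}
\PP^\delta[\vartheta^\delta=\alpha]\longrightarrow P_\alpha(\Omega;x_1,\dots,x_{2N}):=\frac{\PartF_\alpha(\Omega;x_1,\dots,x_{2N})}{\sum_{\beta\in\LP_N}\PartF_\beta(\Omega;x_1,\dots,x_{2N})}.
\end{align}
Here $\PartF_\alpha$ are the pure partition functions of multiple $\SLE_3$. The case $N=2$ was predicted in~\cite{ASA}, and A.~Karrila~\cite{Kar} found a second proof of~\eqref{eq:PW}. Both proofs identify subsequential limits and give no speed of convergence. The aim of this article is to determine that speed.

We call a polygon \textit{regular} if $\Omega$ is a bounded Jordan domain with piecewise $C^2$ boundary and interior angles in $(0,\pi]$. Discrete polygons $(\Omega^\delta;x^\delta_1,\dots,x^\delta_{2N})$ \textit{approximate it to order $\delta$} if the two boundaries have parameterizations at uniform distance $O(\delta)$ under which $x_j^\delta$ corresponds to $x_j$. We use the turning rule of~\cite{PW}: where four spins alternate around a point, the interfaces turn around the $\oplus$ spins. This rule breaks the spin-flip symmetry. We therefore write $\PP^\delta_+$ and $\PP^\delta_-$ for the two alternating boundary conditions, according to the sign on the arc $(x^\delta_1\,x^\delta_2)$.

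\begin{theorem}\label{thm:main}
Let $N\ge2$, and let discrete polygons approximate a regular polygon $(\Omega;x_1,\dots,x_{2N})$ to order $\delta$. Then, as $\delta\to0$,
\begin{align*}
\max_{\pm}\ \max_{\alpha\in\LP_N}\big|\PP^\delta_\pm[\vartheta^\delta=\alpha]-P_\alpha(\Omega;x_1,\dots,x_{2N})\big|=\delta^{5/8+o(1)}.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:square}
Consider the critical Ising model in an $L\times L$ square, with $\oplus$ on the vertical sides and $\ominus$ on the horizontal sides. The probability of a horizontal nearest-neighbor $\oplus$ crossing is $\frac12-L^{-5/8+o(1)}$.
\end{corollary}

The exponent arises in two ways. For the lower bound, $5/8=21/8-2$, where $21/8$ is the four-arm exponent~\cite{Wu}: with probability $\delta^{5/8+o(1)}$, the turning rule decides the link pattern. For the upper bound, we show that a lattice version of $P_\alpha$ is a martingale along the exploration, up to the cubes of the increments of the driving function. A derivative estimate for $\SLE_3$ bounds their expected sum by $\delta^{5/8+o(1)}$.

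The main difficulty is to keep all other errors below this level. In a slit domain, moving the boundary by one lattice step can change cross-ratios by $\delta^{1/2}$, so the conformal map is too crude a coordinate. We read the coordinates off the boundary two-point functions of the model instead. Proposition~\ref{prop:ptolemy} shows that these satisfy Ptolemy's relation to a much higher accuracy, in arbitrarily rough domains.

Power-law rates have been obtained for Cardy's formula~\cite{BCL,MNW} and for loop-erased random walk~\cite{BJK}; see~\cite{BR} for a general framework. We know of no earlier rate in~\eqref{eq:PW}, even for $N=2$. We use the observables of D.~Chelkak and S.~Smirnov~\cite{CS}, the total positivity theorem of M.~Lis~\cite{Lis}, iteration by compactness in the manner of~\cite{AL}, a corrector as in homogenization theory, and the reverse flow martingales of~\cite{RS}.

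We do not remove the $o(1)$ in the exponent. The restriction on the corners is natural: moving a marked point by $\delta$ from a corner of angle $\gamma$ changes cross-ratios by order $\delta^{\pi/\gamma}$, which exceeds $\delta^{5/8}$ for $\gamma>8\pi/5$.

\bigskip
\noindent\textbf{Outline.}
Section~\ref{sec:pre} collects properties of the partition functions. Section~\ref{sec:two} proves the Ptolemy relation. Section~\ref{sec:loewner} treats a piece of the exploration of bounded conformal size. In Section~\ref{sec:proof}, we add up these pieces and prove the lower bound.

Throughout, $\eps>0$ is arbitrarily small and may be multiplied by a constant from line to line. Implicit constants and the large threshold $R_0$ may depend on $N$ and $\eps$, and on the regular polygon when one is present. Hyperbolic metrics have curvature $-1$.

\section{Discrete and Continuum Partition Functions}\label{sec:pre}

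\subsection{Boundary Correlations and Exploration}

We work in lattice units, on the graph that carries the interfaces. A \textit{discrete domain} is a finite connected subgraph $D$ of $\mathbb Z^2$ whose bounded faces are unit squares. We identify it with the simply connected domain obtained by gluing, across the edges of $D$, the unit squares centered at its vertices. Boundary points are prime ends. The corners of these squares are called \textit{faces}; they carry the spins. A \textit{stub} is a half-edge from a vertex to the midpoint of a boundary side. Marked points are stubs, listed counterclockwise.

Let $p=\sqrt2-1$. For a set $S$ of stubs, let $Z_D(S)$ be the total weight of the edge sets which, together with $S$, have even degree at every vertex. Edges have weight $p$ and stubs weight $\sqrt p$. This is the contour expansion of the critical Ising model with sign changes at $S$. Put $G_D(S)=Z_D(S)/Z_D(\emptyset)$ and $G_{ab}=G_D(\{a,b\})$. By Kramers--Wannier duality, these are boundary spin correlations of a planar ferromagnet with free boundary conditions. Hence:
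\begin{itemize}
\item[(G1)] (Griffiths) $G_D(S)\le1$ increases with $D$, $G(S\sqcup S')\ge G(S)G(S')$, and $G_{ac}\ge G_{ab}G_{bc}$.
\item[(G2)] $G(S)$ is the Pfaffian of the $G_{ab}$~\cite{GBK}. By (G1), it is comparable to its largest term.
\item[(G3)] For $a_1,\dots,a_k,b_k,\dots,b_1$ in cyclic order, $\det(G_{a_ib_j})\ge0$~\cite{Lis}. In particular, $G_{ac}G_{bd}\le G_{ab}G_{cd}$ for $a,b,c,d$ in cyclic order.
\end{itemize}

An interface is explored from a marked stub $a$, the \textit{tip}, as follows. Take the half-edge next to $a$ around its vertex $v$, on the $\oplus$ side. If this is an unmarked stub, it becomes the tip. If it is a marked stub, the interface ends. Otherwise it is part of an edge $vv'$, which we delete. This gives a graph $D'$ with new stubs $b$ at $v$ and $b'$ at $v'$. The new tip is $b'$ if the edge is occupied, and $b$ if not. We have
\begin{align}\label{eq:step}
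G_D(a,S)=\lambda\, G_{D'}(b,S)+\lambda p\, G_{D'}(b',S),\qquad \lambda=\frac{Z_{D'}(\emptyset)}{Z_D(\emptyset)}=\frac1{1+G_{D'}(b,b')}.
\end{align}
The \textit{weight} of an exploration is the product of its factors $\lambda$ or $\lambda p$, with a factor $p$ for each completed interface. Its probability is its weight times the ratio of the final to the initial value of $G$.

Let $\sP^c$ be the law of the exploration, with the same turning direction, when only $a$ and $c$ are marked. By~\eqref{eq:step}, $G(\mathrm{tip},S)/G(\mathrm{tip},c)$ is a $\sP^c$-martingale as long as the stubs of $S\cup\{c\}$ are neither reached nor separated. After normalization, it is the density of the exploration with marked set $\{a\}\cup S$.

Given marked stubs $1,\dots,2N$, we write $B=2N$, $G=G(1,\dots,2N)$, $\hat G=G(3,\dots,2N)$, and
\begin{align*}
d_{ij}=\frac{G_{iB}G_{jB}}{G_{ij}},\qquad s=\frac{d_{12}}{d_{12}+d_{23}}.
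\end{align*}
One should think of $d_{ij}$ as the distance from $i$ to $j$ when $B$ is at infinity. Let $G_\alpha$ be the contribution of the link pattern $\alpha$ to $G$, so that $\alpha$ has probability $G_\alpha/G$. If $\{1,2\}\in\alpha$, let $\hat\alpha$ be the pattern of the other links.

\begin{lemma}\label{lem:damp}
If $\{1,2\}\in\alpha$, then $0\le G_{12}G_{\hat\alpha}-G_\alpha\lesssim s\,G_{12}\hat G$.
\end{lemma}
\begin{proof}
Explore the links of $\hat\alpha$ first. What remains contributes $G_{12}$ computed in a subgraph, so $G_\alpha\le G_{12}G_{\hat\alpha}$. Since $G\ge G_{12}\hat G$, the sum of the differences over all $\alpha\ni\{1,2\}$ is at most $\sum_{\beta\not\ni\{1,2\}}G_\beta$. Such a $\beta$ has links $\{2,i\}$ and $\{1,j\}$ with $i<j$. Exploring these first and using (G1) gives $G_\beta\le G_{2i}G_{1j}\hat G/G_{ij}$. Two applications of (G3) give
\begin{align}\label{eq:sij}
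\frac{G_{2i}G_{1j}}{G_{12}G_{ij}}\le\frac{G_{23}G_{1j}}{G_{12}G_{3j}}\le\frac{G_{23}G_{1B}}{G_{12}G_{3B}}=\frac{d_{12}}{d_{23}}.
\end{align}
The difference is also at most $G_{12}\hat G$, and the claim follows.
\end{proof}

\subsection{Derivatives of Pure Partition Functions}

For $y_1<\dots<y_{2N-1}$, let $\sz_\alpha=\lim_{y\to\infty}y\,\PartF_\alpha(y_1,\dots,y_{2N-1},y)$, regarded as a function of the gaps $d_i=y_{i+1}-y_i$. By the M\"obius covariance and the differential equations of $\PartF_\alpha$, it is homogeneous of degree $1-N$ and satisfies
\begin{align}\label{eq:BPZ}
\Big[\frac32\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{y_i-y_j}\partial_i-\frac1{(y_i-y_j)^2}\Big)\Big]\sz_\alpha=0\qquad\text{for all }j.
\end{align}
Put $\sz=\sum_\alpha\sz_\alpha$, and let $\sz_{\hat\alpha}$, $\hat\sz$ be the corresponding functions of $d_3,d_4,\dots$. By~\cite[Section~3]{PW}, $\sum_\alpha\PartF_\alpha$ is the Pfaffian of $1/(y_j-y_i)$ and is comparable to $\prod_{i<j}(y_j-y_i)^{(-1)^{j-i}}$.

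\begin{lemma}\label{lem:deriv}
Let $\mathsf D$ be a finite, possibly empty, product of the operators $d_i\partial_{d_i}$. Uniformly in the gaps,
\begin{align*}
|\mathsf D\sz_\alpha|\lesssim\sz,\qquad\text{and, if }\{1,2\}\in\alpha,\qquad \Big|\mathsf D\Big(\sz_\alpha-\frac{\sz_{\hat\alpha}}{d_1}\Big)\Big|\lesssim\frac{d_1}{d_1+d_2}\,\frac{\hat\sz}{d_1}.
\end{align*}
\end{lemma}
\begin{proof}
For $\mathsf D=1$, the first bound is clear. The second is the scaling limit of Lemma~\ref{lem:damp}, by~\eqref{eq:PW}, (G2) and Proposition~\ref{prop:initial} below, whose proof does not use this lemma.

Order the gaps by size and scale them to be $1,t_1,t_1t_2,\dots$ with $t\in[0,1]^{2N-3}$. Every difference $y_j-y_i$ is a monomial in $t$ times a polynomial without zeros on the closed cube. Hence both right-hand sides are comparable to Laurent monomials. It suffices to work in a small polydisc around a point of the cube. There, the points $y_i$ collide only on coordinate hyperplanes.

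The sum of the equations~\eqref{eq:BPZ} is elliptic, so $\sz_\alpha$ is analytic. By induction on $|\mu|$, they express each derivative $\partial^\mu\sz_\alpha$ through the $\partial^\nu\sz_\alpha$ with $\nu\in\{0,1\}^{2N-1}$. The coefficients are homogeneous polynomials of degree $|\mu|-|\nu|$ in the $1/(y_i-y_j)$. Thus $\sz_\alpha$ continues analytically off the hyperplanes, and its branches span a finite-dimensional space. The monodromies around the hyperplanes commute, so $\sz_\alpha$ is a finite sum of terms $t^a(\log t)^b g_{a,b}(t)$ with single-valued $g_{a,b}$ and exponents $a$ distinct modulo integers (cf.~\cite[Chapter~II]{Del}).

As $t_k\to0$ with the other coordinates fixed and nonzero, all differences are $\gtrsim|t_k|$. The vector $v=(t_k^{|\nu|}\partial^\nu\sz_\alpha)_\nu$ therefore satisfies $|t_k\partial_{t_k}v|\lesssim|v|$. So every branch grows at most polynomially, and the $g_{a,b}$ have at most poles on the hyperplanes. The function $\sz_{\hat\alpha}/d_1$ has the same form.

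After division by the monomial, we have a function of this form that is bounded for positive $t$. Let one $t_k$ tend to zero, with the others fixed. Boundedness shows that no power $t_k^a\log^bt_k$ with $\Re a<0$, or with $\Re a=0<b$, occurs in the expansion. This property is preserved by the operators $t_l\partial_{t_l}$, and it implies boundedness.
\end{proof}

Our lattice substitute for $\PartF_\alpha$ is
\begin{align*}
\Phi_\alpha=\prod_{i<2N}G_{iB}\times\sz_\alpha(d_{12},d_{23},\dots,d_{2N-2,2N-1}).
\end{align*}
For $N=1$ it equals $G_{12}$. Call the marked stubs \textit{$\eta$-conformal} if there are $m_i>0$ and counterclockwise points $c_i$ on the boundary of the unit disc $\U$ with
\[
\big|\log\big(G_{ij}|c_i-c_j|/m_im_j\big)\big|\le\eta\qquad\text{for all }i\neq j.
\]
They are $O(\eta)$-conformal if $d_{ik}=(1+O(\eta))(d_{ij}+d_{jk})$ for all $i<j<k<2N$, with $\eta$ small. For $\eta$-conformal stubs with $\eta\le1$, M\"obius covariance, (G2) and Lemma~\ref{lem:deriv} give
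\begin{align}\label{eq:Phi}
\Phi_\alpha/G=P_\alpha(\U;c_1,\dots,c_{2N})+O(\eta).
\end{align}
In particular, a cyclic relabeling changes $\Phi_\alpha/G$ by $O(\eta)$.

\section{Analyzing the Boundary Two-Point Function}\label{sec:two}

Let $\rad(z)$ be one plus the conformal radius of $D$ at $z$. By Koebe's theorem, $\log\rad$ is $2$-Lipschitz in the hyperbolic metric. The \textit{hull} of a set of stubs is its hyperbolic convex hull. Its \textit{core} is the convex hull of the centers of all ideal triangles spanned by the set. We call the set \textit{$R$-regular} if
\begin{align}\label{eq:regular}
\rad(z)\ge R\exp\big(-\tfrac85\dist_{\rm hyp}(z,\text{core})\big)
\end{align}
on the hull. Subsets inherit this property. If $\rad\ge R$ on the core, then the set is $R^{4/5}$-regular, because $\max(1,Re^{-2t})\ge R^{4/5}e^{-8t/5}$. This section proves the following two results.

\begin{proposition}\label{prop:ptolemy}
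Let the stubs $1,2,3,B$ of a discrete domain be $R$-regular, with $R\ge R_0$. Map them conformally to $y_1<y_2<y_3$ and $\infty$ on $\partial\HH$, and suppose that $\chi=(y_2-y_1)/(y_3-y_1)\le1/2$. Then
\begin{align*}
\chi^{1+\eps}\lesssim\frac{d_{12}}{d_{13}}\lesssim\chi^{1-\eps}\qquad\text{and}\qquad|d_{12}+d_{23}-d_{13}|\lesssim\chi^{1-\eps}R^{-5/4+\eps}\,d_{13}.
\end{align*}
For $\chi\ge1/2$, the same holds with $1$ and $3$ exchanged and $1-\chi$ in place of $\chi$.
\end{proposition}

\begin{proposition}\label{prop:initial}
In the setup of Theorem~\ref{thm:main}, the marked stubs are $O(\delta^{1-\eps})$-conformal, with $c_i$ the image of $x_i$ under a fixed conformal map $\Omega\to\U$.
\end{proposition}

\subsection{Fermionic Observables}

A complex function $F$ on midpoints of edges and ends of stubs is \textit{s-holomorphic} if, for each vertex $v$ and adjacent face $w$, the number $X=\Re(F(e)\sqrt{i(w-v)})$ is the same for the two half-edges $e$ at $v$ that border $w$. The boundary condition at a stub $c$ with unit tangent $\tau_c$ is $F(c)\in\tau_c^{-1/2}\mathbb R$. A \textit{solution} in a region is an s-holomorphic function satisfying the boundary condition there. We use the following facts from~\cite[Sections~2.2 and~3]{CS}.
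\begin{itemize}
\item[(H1)] For each stub $a$ there is an s-holomorphic $F_a$ with $F_a(a)=\pm i\tau_a^{-1/2}$. At every stub $c\ne a$ it satisfies the boundary condition, and $|F_a(c)|=G_{ac}$.
\item[(H2)] The rule $H_F(v)-H_F(w)=2X^2$ defines $H_F$ up to a constant. Its polarization $H_{F,F'}$ has increments $\Im(FF'\Delta z)$ between neighboring vertices and between neighboring faces. So $H_{F,F'}$ is constant on the boundary faces where $F,F'$ are solutions, and we normalize it to vanish there. Across $a$, the function $H_{F,F_a}$ jumps by $\pm|F(a)|$ if $F$ is a solution, while $H_{F_a}$ does not jump.
\item[(H3)] $H_F$ is superharmonic on inner faces and subharmonic on vertices. Across a stub at $v$ where the boundary condition holds, the increment rule gives the missing neighbor the value $p^2H_F(v)$. Thus the walk on vertices is killed with positive probability at each such stub.
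\item[(H4)] If $H_F$ has oscillation at most one in a disc of radius $2R$, then $|F|\lesssim R^{-1/2}$ in the concentric disc of radius $R$, and adjacent values of $F$ differ by $O(R^{-3/2})$ there. If $H_F\ge0$, it satisfies Harnack's inequality, and $H_F(v)\lesssim H_F(w)$ for an inner face $w$ adjacent to $v$.
\end{itemize}

\begin{lemma}\label{lem:smooth}
There are local linear smoothing operations $F\mapsto\tilde F$ and $H\mapsto\tilde H$ with the following property. If $H_F$ and $H_{F'}$ have oscillation at most one in a disc of large radius $2R$, then in the disc of radius $R$,
\begin{align*}
|\tilde F-F|\lesssim R^{-3/2},\qquad|\bar\partial\tilde F|\lesssim R^{-7/2},\qquad|d\tilde H_{F,F'}-\Im(\tilde F\tilde F'dz)|\lesssim R^{-3}.
\end{align*}
\end{lemma}
\begin{proof}
Smooth a function on a translate of $\mathbb Z^2$ by convolving it with a centered tensor B-spline of order six. This commutes with differences, and derivatives up to order four are averages of differences. Let $F^{\rm h},F^{\rm v}$ be the smoothed restrictions of $F$ to horizontal and vertical edges, and let $\tilde F$ be their mean. Let $\tilde H$ be the mean of the smoothed restrictions of $H$ to vertices and to faces.

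The two restrictions of $F$ satisfy the discrete Cauchy--Riemann equations around vertices and faces. They are therefore discrete harmonic, with $k$-th differences $O(R^{-k-1/2})$. The equations involve centered differences, so they give
\[
\partial_yF^{\rm v}=i\partial_xF^{\rm h}+O(R^{-7/2}),\qquad \partial_yF^{\rm h}=i\partial_xF^{\rm v}+O(R^{-7/2}).
\]
Adding them bounds $\bar\partial\tilde F$. Similarly, (H2) gives $d\tilde H_{F,F'}=\frac12\Im((F^{\rm h}F'^{\rm h}+F^{\rm v}F'^{\rm v})dz)+O(R^{-3})$, since smoothing respects products up to a product of two gradients. Finally, $F^{\rm h}-F^{\rm v}=O(R^{-3/2})$ by (H4), so the mean of the two products is $\tilde F\tilde F'+O(R^{-3})$.
\end{proof}

A \textit{frame} is a conformal map $\varphi:D\to\HH$, and its \textit{radius} is $\rad(\varphi^{-1}(i))$. In a frame, $F$ is represented by $f=(\tilde F\circ\varphi^{-1})\sqrt{(\varphi^{-1})'}$. Let $U_r=\{\zeta\in\overline\HH:|\zeta|<r\}$ and $\|F\|_r=\sup_{\varphi^{-1}(U_r)}|H_F|^{1/2}$. By (H3), $H_{F_a}\ge0$, and we put $n_a(z)=H_{F_a}(z)^{1/2}$, evaluated at a nearest face. We often use Beurling's estimate in the following form: a connected set of diameter $\eta\rad(z)$ has an image of diameter $O(\sqrt\eta)$ under a conformal map $(D,z)\to(\U,0)$.

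The next lemma is a version of the convergence results of~\cite{CS,Izy}. We prove it because we need it for arbitrary, possibly unbounded, limit domains.

\begin{lemma}\label{lem:compact}
Consider frames whose radii $R$ tend to infinity. Along subsequences, the following hold.
\begin{enumerate}
\item[(i)] If $F$ is a solution in $U_r$ with $\|F\|_r\le1$, then $f$ converges to a holomorphic function which extends across $(-r,r)$ with real values. For two such solutions, $H_{F,F'}\to\Im\int ff'$ locally uniformly in $U_r$, up to the real line.
\item[(ii)] Let $\varphi(a)\to y$, and put $m_a=|i-y|\,n_a(\varphi^{-1}(i))$. Then $f_a/m_a\to\pm1/(\zeta-y)$, and $H_{F_a}/m_a^2$ is bounded away from $y$. For $y=\infty$, omit the factor $|i-y|$; the limit is then $\pm1$.
\item[(iii)] For $F$ as in (i) and $|y|<r$, we have $|F(a)|/m_a\to\pi|f(y)|$.
\item[(iv)] Let $D'\subset D$ have the frame $g\circ\varphi$, where $g(\zeta)=\zeta+o(1)$ at infinity. Suppose that the removed sets stay bounded and away from $y$. Then $m_a'/m_a-g'(y)^{1/2}\to0$, where $g'(\infty)=1$.
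\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the domains, translated and scaled by $1/R$, converge in the Carath\'eodory sense. In (i), convergence in the interior follows from (H4).

By Wolff's lemma, a point whose image is close to a real point of $U_r$ lies behind a cross-cut of length $\eta R$ with $\eta$ small. To leave $U_r$, a walk must pass this cross-cut and then travel a distance $\gtrsim R$. By the weak Beurling estimate, each of the two walks in (H3) is killed before that with probability close to one. So $H_F$ is uniformly small near the real line, and $f^2$ extends by reflection.

Next, $H_{F,F'}$ is locally bounded up to the real line. Indeed, a univalent map has finite radial limits almost everywhere. So near any real point of $U_r$ we can fix a point $\zeta$ whose preimage is within $\eta R$ of $\partial D$, with $\eta$ as small as we wish. Join this preimage to a nearest boundary point by a segment. At distance $k\ge1$ from the end of the segment, the weak Beurling estimate gives $|H_F|+|H_{F'}|\lesssim(k/R)^\gamma$ for some $\gamma>0$. By (H2) and (H4), $|FF'|\lesssim k^{\gamma-1}R^{-\gamma}$ there, which has a bounded sum over $k\le\eta R$. Two such segments and an interior path form a cross-cut on which $H_{F\pm F'}$ are bounded. By (H3), they are bounded behind it. The previous paragraph now applies to $F\pm F'$. This proves (i), except that $f$ is real.

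For (ii), fix a small half-annulus around $y$, and let $K$ be the maximum of $H_{F_a}$ on its outer side. By (H3), a path of vertices with $H_{F_a}\ge K$ crosses the half-annulus. The walk on faces, started at the middle of the half-annulus, exits it through either real side with probability bounded below. Hence it crosses the path with probability bounded below. By (H3) and (H4), $K\lesssim m_a^2$. The limit of $H_{F_a}/m_a^2$ is thus a positive harmonic function vanishing on the boundary away from $y$, that is, a Poisson kernel. This proves (ii).

Taking $F'=F_a/m_a$ with $y=\infty$ in (i) shows that $f$ is real on $(-r,r)$. For (iii), the jump of $H_{F,F_a}/m_a$ across $a$ converges to $\pm\Im\int f(\zeta)\,d\zeta/(\zeta-y)$ over a half-circle around $y$.

For (iv), $F_a^D-F_a^{D'}$ is a solution near $a$. Divide it by $\max(m_a,m_a')$. By (i) and (ii), its function $H$ is bounded on a half-annulus around $y$, and so also inside it by (H3). Therefore the poles of the two limits cancel, which is the claim.
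\end{proof}

By contradiction, the lemma gives uniform bounds in all frames of large radius. For instance, $G_{ac}\asymp n_a(z)n_c(z)$ if $\rad(z)$ is large and $z$ is at bounded distance from the geodesic joining $a$ and $c$. We also need its iteration over many scales.

\begin{corollary}\label{cor:iterate}
\textnormal{(a)} Suppose $\rad\ge R_0$ on a geodesic $[z,z']$ of length $\ell$, and let $\mathsf K_a$ be a Poisson kernel of $D$ at $a$. Then $n_a(z)/n_a(z')=(\mathsf K_a(z)/\mathsf K_a(z'))^{1/2}e^{O(1+\eps\ell)}$.

\textnormal{(b)} Suppose $\rad\ge R_0$ on $\varphi^{-1}[i\omega,i]$, where $\omega\le1/2$. Let $F$ be a solution in $U_1$ and let $|\varphi(b)|\ge2$. Then $\|F-tF_b\|_\omega\lesssim\omega^{3/2-\eps}\|F\|_1$ for some real $t$.
\end{corollary}
\begin{proof}
For (a), apply Lemma~\ref{lem:compact}(ii) in steps of unit length. For (b), take a limit as in Lemma~\ref{lem:compact} with $\|F\|_1=1$, and choose $t$ such that the limit of $f-tf_b$ vanishes at $0$. That limit is $O(|\zeta|)$ on $U_{1/2}$, with an absolute constant. So for a fixed small $\eta$ and all large radii, $\|F-tF_b\|_\eta\le C\eta^{3/2}\le\eta^{3/2-\eps}$. Now iterate with $F-tF_b$ in place of $F$.
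\end{proof}

\subsection{The Ptolemy Relation --- Proof of Proposition~\ref{prop:ptolemy}}

In the continuum, the relation says that the residues of $F_1F_2F_3/F_B$ add up to zero. On the lattice, only quadratic expressions in the $F$'s have exact primitives. We approximate the quotient locally by such expressions, with a cubic remainder.

Map $D$ to $\U$ so that $1,3,B$ go to the cube roots of unity, and let $c_l$ be the image of the stub $l$. Then $|c_1-c_2|\asymp\chi$. Write $n_l=n_l(0)$. We have $G_{lm}\asymp n_ln_m$ for every pair other than $\{1,2\}$. Corollary~\ref{cor:iterate}(a) along the core gives $\chi^{-1+\eps}\lesssim G_{12}/n_1n_2\lesssim\chi^{-1-\eps}$. This proves the first assertion.

\smallskip\noindent\textit{Step 1: Cells.}
Divide $\U$ into dyadic Whitney cells $Q$, with center $\zeta$ and size $y\asymp1-|\zeta|$. Let $j$ be the hyperbolic distance from $\zeta$ to the hull, and $k$ the distance from its projection on the hull to the core. By~\eqref{eq:regular} and elementary geometry,
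\begin{align}\label{eq:cells}
\rad\gtrsim R_Q:=Re^{-8k/5-2j}\ \text{ on }Q,\qquad\frac{y^4}{\prod_{l\in\{1,2,3,B\}}|\zeta-c_l|^2}\asymp e^{-4j-2k},\qquad y\gtrsim\chi e^{-j-k}.
\end{align}
There are $O(e^j\log(1/\chi))$ cells with given integer parts of $j$ and $k$.

Keep a cell if $R_Q$ exceeds a large constant for it and for all its ancestors. Let $\Gamma$ be the boundary of the kept region. Let $Q_1,Q_2,\dots$ be the discarded cells with a kept parent, in cyclic order. Their dyadic arcs partition $\partial\U$. The function $\log R_Q$ has bounded increments between neighbors, and it decreases linearly along each radius after the radius leaves the core. Hence $R_{Q_m}\asymp1$, and consecutive $Q_m$ have comparable sizes. Let $z_m\in\Gamma$ be the midpoint of the inner side of $Q_m$. In the arc of $Q_m$, choose a boundary face $w_m$ at distance $\gtrsim y$ from all $c_l$.

\smallskip\noindent\textit{Step 2: Local subtraction.}
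Let $Q$ be a kept cell or one of the $Q_m$, and let $l\in\{1,2,3\}$. We choose a real $t_l$ such that $E_l=F_l-t_lF_B$ satisfies $|H_{E_l}|\lesssim\nu_l^2$, where
\begin{align*}
\nu_l=\frac{n_l\,y^{3/2-\eps}}{|\zeta-c_l|^2\,|\zeta-c_B|}.
\end{align*}
The bound is to hold within distance $O(y)$ of $Q$, except within a small multiple of $y$ from $c_l$.

Put $y'=|\zeta-c_l||\zeta-c_B|$. If $y'\le Cy$, with $C$ large, take $t_l=0$ and use Corollary~\ref{cor:iterate}(a) with Lemma~\ref{lem:compact}(ii). Otherwise, $Q$ lies in a half-disc of radius $\asymp y'$ which stays away from $c_l$ and $c_B$. There $|H_{F_l}|^{1/2}\lesssim n_ly'^{1/2-\eps}/|\zeta-c_l|$, and Corollary~\ref{cor:iterate}(b) gains the factor $(y/y')^{3/2-\eps}$.

Let $\nu_B=n_B(\zeta)\gtrsim n_By^{1/2+\eps}/|\zeta-c_B|$. Then $|\tilde F_B|\asymp\nu_B\rad^{-1/2}$ on $Q$. By~\eqref{eq:cells},
\begin{align*}
e_Q:=\frac{\nu_1\nu_2\nu_3}{\nu_B}\lesssim e_0\,y^{-\eps}e^{-4j-2k},\qquad e_0:=\frac{n_1n_2n_3}{n_B}.
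\end{align*}

\smallskip\noindent\textit{Step 3: Local forms.}
The expression $\Pi_Q=(F_1F_2F_3-E_1E_2E_3)/F_B$ is a real quadratic form in $F_1,F_2,F_3,F_B$. Replace each product $FF'$ in it by $H_{F,F'}$, and call the result $h_Q$. Put
\begin{align*}
\mu_Q=d\tilde h_Q+\Im\big(\tilde E_1\tilde E_2\tilde E_3\tilde F_B^{-1}\,dz\big).
\end{align*}
By Stokes' theorem and Lemma~\ref{lem:smooth}, $\oint_{\partial Q}\mu_Q=O(e_QR_Q^{-2})$.

Let $Q'$ be at bounded hyperbolic distance from $Q$. Its functions are $E_l'=E_l+u_lF_B$, where $|u_l|\nu_B\lesssim\nu_l$, as one sees by evaluating on $Q$. With cyclic sums,
\begin{align}\label{eq:mismatch}
\Pi_Q-\Pi_{Q'}=\sum u_1E_2E_3+\sum u_1u_2E_3F_B+u_1u_2u_3F_B^2.
\end{align}
In each term, the coefficient times the two corresponding $\nu$'s is $O(e_Q)$. Moreover, $\mu_Q-\mu_{Q'}$ is exactly the error $d\tilde H-\Im(\tilde F\tilde F'dz)$ of Lemma~\ref{lem:smooth}, applied to~\eqref{eq:mismatch}. So its integral over a common side is $O(e_QR_Q^{-2})$. Sum over the kept cells. The integral over $\Gamma$ of the forms of the adjacent kept cells is then $O(\Sigma)$, where
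\begin{align*}
\Sigma:=\sum_Qe_QR_Q^{-5/4}\lesssim e_0\,(R/\chi)^{\eps}R^{-5/4}\sum_{j,k\lesssim\log R}e^{j}e^{-4j-2k}e^{2k+5j/2}\lesssim e_0\,\chi^{-\eps}R^{-5/4+\eps}.
\end{align*}
The sum includes the cells $Q_m$, so $\sum_me_{Q_m}\lesssim\Sigma$.

\smallskip\noindent\textit{Step 4: Residues.}
Write $h_m=h_{Q_m}$. The integral from $z_m$ to $z_{m+1}$ is $\tilde h_m(z_{m+1})-\tilde h_m(z_m)+O(e_{Q_m})$. By~\eqref{eq:mismatch} and Lemma~\ref{lem:compact}(i), the values of $h_{m-1}-h_m$ near $z_m$ and at $w_m$ differ by $O(e_{Q_m})$. Summation by parts gives
\begin{align*}
\sum_m\big(h_m(w_{m+1})-h_m(w_m)\big)=O(\Sigma).
\end{align*}
By (H2), only the four stubs contribute. Near $B$, all $t_l$ vanish, so $h_m=0$. At the stub $1$, the jump of $h_m$ has modulus $|F_2F_3-E_2E_3|/|F_B|$, evaluated at that stub. By Lemma~\ref{lem:compact}(iii), this is $G_{12}G_{13}/G_{1B}+O(e_{Q_m})$. The stubs $2$ and $3$ are treated alike.

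The three main terms are proportional to $d_{23}$, $d_{13}$, $d_{12}$, and the middle one is $G_{12}G_{23}/G_{2B}\gtrsim e_0\chi^{-1+\eps}$. Hence, for some choice of signs,
\[
|d_{13}\pm d_{12}\pm d_{23}|\lesssim\chi^{1-\eps}R^{-5/4+\eps}d_{13}.
\]
By (G3), $d_{13}\ge\max(d_{12},d_{23})$, so the left side is smallest with two minus signs.\qed

\subsection{Regular Polygons --- Proof of Proposition~\ref{prop:initial}}

Let $L=1/\delta$ and $D^0=L\Omega^\delta$. Every point of $\partial D^0$ is within distance $O(1)$ of a disc of radius $\asymp L$ disjoint from $D^0$. Comparing with the complement of this disc, the Schwarz--Pick lemma gives, for $z,z'$ in any discrete domain $D\subset D^0$,
\begin{align}\label{eq:pick}
\exp(-\dist_{\rm hyp}(z,z'))\lesssim\frac{1+\dist(z,\partial D^0)}{\dist(z',\partial D^0)}.
\end{align}
Map $D^0$ to $\U$ with the same base point as $\Omega$. Let $a,b$ be marked stubs, with images $c_a^\delta,c_b^\delta$. By~\eqref{eq:pick}, $\rad\gtrsim R_Q:=Ly$ on a cell of size $y$. Keep the cells where $R_Q$ exceeds a large constant.

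For $|\gamma|=1$, the function $\phi(\zeta)=\gamma/\zeta+\bar\gamma\zeta$ is real on $\partial\U$. Let $t_Q$ be its value at a point of $\partial\U$ nearest to $Q$. Repeat Steps 3 and 4 with
\begin{align*}
\mu_Q=t_Q\,d\tilde H_{F_a,F_b}+\Im\big((\phi-t_Q)\tilde F_a\tilde F_b\,dz\big),\qquad e_Q=\frac{n_an_b\,y^{2-\eps}}{|\zeta-c^\delta_a||\zeta-c^\delta_b|}.
\end{align*}
The total error is $\sum_Qe_QR_Q^{-2}\lesssim n_an_bL^{-1+\eps}$. The jumps of $H_{F_a,F_b}$ at $a$ and $b$ are opposite and have modulus $G_{ab}$. By the Cauchy--Pompeiu formula, the pole of $\phi$ contributes $2\pi\Re(\gamma f_a(0)f_b(0))$, where $f_a,f_b$ represent $F_a,F_b$ in $\U$. Since $\gamma$ is arbitrary and $|f_a(0)|\asymp n_a$,
\begin{align*}
G_{ab}\,|c^\delta_a-c^\delta_b|=\pi|f_a(0)||f_b(0)|\,\big(1+O(L^{-1+\eps})\big).
\end{align*}

It remains to compare the harmonic measures of the marked arcs in $\Omega^\delta$ and $\Omega$. Stop a Brownian motion when it first comes within $C\delta$ of $\partial\Omega$. By the exterior discs, it stops within $t\ge\delta$ of a marked point with probability $O(t)$. If it stops at distance $t$ from the marked points, it exits the two domains through different arcs with probability $O(\delta/t)$. So the harmonic measures differ by $O(\delta\log(1/\delta))$, and we may replace $c_a^\delta$ by $c_a$.\qed

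\section{The Loewner Chain of the Exploration}\label{sec:loewner}

Let $D$ be a discrete domain with marked stubs $1,\dots,2N$, and let $\{1,2\}\in\alpha$. We explore from the stub $1$, and we keep the label $1$ for the moving tip. We say that the stubs are \textit{$R$-regular away from the tip} if~\eqref{eq:regular} holds on the convex hull of their core and the stubs $2,\dots,2N$.

Let $\varphi$ be the frame sending $1,2,B$ to $0,100,\infty$. After $n$ steps, let $D_n$ be the component containing $B$. It has the frame $\varphi_n=g_n\circ\varphi$, where $g_n(\zeta)=\zeta+2t_n/\zeta+\cdots$. Let $W_n$ be the image of the tip. A \textit{block of size $\omega$} is a time interval that ends when $t$ has increased by $\omega^2$ or $W$ has moved by $\omega$. Let $T$ be the end of the block of size one starting at time $0$. Put
\[
\Psi=\frac{\Phi_\alpha}{G_{1B}},\qquad M=\frac{G_{12}}{G_{1B}},\qquad J=\frac{G_{1B}}{G_{12}G_{2B}}.
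\]

\begin{proposition}\label{prop:block}
Suppose that the stubs are $R$-regular away from the tip, with $R\ge R_0$. Then, for every stopping time $\tau\le T$,
\begin{align*}
|\sE^B[\Psi_\tau]-\Psi_0|\lesssim R^{-5/8+\eps}\,s_0M_0\hat G_0.
\end{align*}
Moreover, $\sE^2[J_T^{1/6}]\le(1-c)J_0^{1/6}$ for an absolute constant $c>0$.
\end{proposition}

We work under $\sP^B$ and write $\sE_n$ for the conditional expectation given $n$ steps. Let $R_n(\omega)=\rad(\varphi_n^{-1}(W_n+i\omega))$, computed in $D_n$. When $R_n(\omega)$ is large, Beurling's estimate shows that a step removes a set within $o(\omega)$ of $W_n$. In that case, a block of size $\omega$ removes a set within $5\omega$ of its starting point, and it changes $R_n(\omega')$ by a bounded factor for $\omega'\ge\omega$.

\begin{lemma}\label{lem:conv}
Consider blocks of size $\omega\le2$ whose initial value $R_n(\omega)$ tends to infinity. After rescaling to size one, $W$ as a function of $t$ converges in law to $\sqrt3$ times a Brownian motion, stopped at the end of the block.
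\end{lemma}
\begin{proof}
Take stubs $c$ whose rescaled images tend to $y=\pm20$. The ratio $G_{1c}/G_{1B}$ is a martingale. By Lemma~\ref{lem:compact}(ii)--(iv), after normalization it equals $y\,g_n'(y)^{1/2}/(g_n(y)-W_n)+o(1)$, uniformly over the block. Expand this over a sub-block of fixed small size $\eta$, for both values of $y$. The increments then satisfy
\[
\sE[\Delta W]=O(\eta^3)+o(1),\qquad\sE[(\Delta W)^2-3\Delta t]=O(\eta^3)+o(1),
\]
conditionally on the past. These estimates imply the convergence, by the Skorokhod embedding argument of~\cite[Section~3.3]{LSW}.
\end{proof}

\subsection{A Single Step}

We add an auxiliary stub $A$. Take an interval of length $\asymp1$ in $[200,300]$, at distance $\gtrsim1$ from the marked points. The averages of $\log|(\varphi^{-1})'|$ over its dyadic subintervals $I$ form a martingale, and they are within $O(1)$ of the values at height $|I|$ above $I$. (This is Makarov's martingale of a Bloch function; see~\cite{GM}.) Always choosing the half with the larger average, we find $x$ with $\rad(\varphi^{-1}(x+i\omega))\gtrsim R\omega$ for all $\omega\le1$. Let $A$ be the stub of the boundary side containing $\varphi^{-1}(x)$. Its image is within $O(1/R)$ of $x$, so it satisfies the same bound.

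For $n\le T$, the map $g_n$ has bounded distortion outside $U_{20}$. So the stubs $1,\dots,2N,A$ remain $cR$-regular away from the tip. Put
\begin{align*}
h_n=R^{-5/8}+\sup_{\omega\le1}\omega R_n(\omega)^{-5/8},\qquad\rho_n=R^{C\eps}h_n,
\end{align*}
with $C$ a large absolute constant. By Koebe's theorem, $h_n\lesssim R^{-1/2}$. By the definition of $h_n$, all the stubs, including the tip, are $ch_n^{-8/5}$-regular. So the $d_{ij}$ are additive up to factors $1+O(\rho_n^2)$, by Proposition~\ref{prop:ptolemy}.

For $i\in\{2,\dots,2N,A\}$, let $M_i=G_{1i}/G_{1B}$ and $q_i=d_{12}/d_{1i}$, with $q_B=0$. With $\Delta$ the increment in one step, put
\[
\xi=\Delta M/M,\qquad\sigma^2=\sE_n[\xi^2],\qquad\theta=-\Delta\log G_{2B}\ge0.
\]
For a stub $c$ on the arc from $B$ to $2$, let $u(c)=G_{c2}/G_{cB}=G_{2B}/d_{c2}$. By (G3), $u$ is nondecreasing along this arc, and $M=u(\mathrm{tip})$.

\begin{lemma}\label{lem:step}
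\textnormal{(a)} Let $R^\eps h_n\lesssim\ell\le1$. If the images of $c,c'$ are within $50\ell$ of $W_n$ and at distance $\asymp\ell$ from each other, then $\ell^{1+\eps}\lesssim|u(c)/u(c')-1|\lesssim\ell^{1-\eps}$.

\textnormal{(b)} In time, $u(c)$ is nondecreasing for $c$ between the tip and $2$, and nonincreasing for $c$ between $B$ and the tip.

\textnormal{(c)} We have $|\xi|+\theta\lesssim\rho$ and $\Delta M_A/M_A=(q_A+O(\rho))\xi$. For $i$ preceding $j$ in $\{2,\dots,2N,A\}$,
\begin{align}\label{eq:flow}
\Delta\log G_{ij}=-\theta\big((q_i-q_j)^2+O(\rho q_i)\big).
\end{align}
\end{lemma}
\begin{proof}
(a) On the core of $c,c',2,B$ we have $\rad\gtrsim R^{8\eps/5}$, so these stubs are $R^\eps$-regular. Apply Proposition~\ref{prop:ptolemy} with an exponent much smaller than $\eps$. Since $\ell\ge R^{-5/8}$, it gives $|d_{c2}-d_{c'2}|\asymp d_{cc'}$, and the claim follows.

If the step deletes no edge, or deletes a bridge, then $M_i$, $G_{ij}$ and $u$ do not change. Otherwise, let $b_-,b_+$ be the new stubs in boundary order, and let primes refer to $D_{n+1}$. For $b_-,b_+,i,j$ in cyclic order, (G2) gives
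\begin{align}\label{eq:rank2}
G_{ij}=G'_{ij}+\lambda\big(G'_{b_+i}G'_{b_-j}-G'_{b_-i}G'_{b_+j}\big).
\end{align}

(b) For $c$ between $b_+$ and $2$, this yields
\[
G_{c2}-u'(c)G_{cB}=\lambda G'_{b_-c}G'_{b_+B}\big(u'(c)-u'(b_+)\big)-\lambda G'_{b_+c}G'_{b_-B}\big(u'(c)-u'(b_-)\big).
\]
The right side is nonpositive by (G3), so $u(c)\le u'(c)$. The other case is symmetric.

(c) We work in $D_{n+1}$, where $h\lesssim h_n$ for either choice of the tip. Let $\ell=R^\eps h_n$, and choose stubs $c_-,c_+$ on the two sides of the tip, with images at distance $\asymp\ell$ from it. For $c\in\{c_-,b_-,b_+,c_+\}$ and $i\ne2,B$, the stubs $c,2,i,B$ are regular with parameter $\gtrsim\ell^{-8/5}$. By Proposition~\ref{prop:ptolemy},
\begin{align*}
w(c):=\frac{G'_{ci}}{G'_{cB}}=\frac{G'_{iB}\,u'(c)}{G'_{2B}+d'_{2i}\,u'(c)}\,\big(1+O(\ell^{2-\eps})\big).
\end{align*}
By (a), we therefore know the slopes of $w$ against $u'$ over the chords $(c_-,b_-)$ and $(b_+,c_+)$, up to $O(\ell^{1-\eps}w/u')$. By (G3) with $k=3$, the slopes of consecutive chords are monotone. So the slope over $(b_-,b_+)$ lies between these two. Write $M_i^\pm$ for the value of $M_i$ with tip $b_\pm$, and $\kappa=M^+/M^--1$. We have shown that
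\begin{align}\label{eq:slope}
M_i^+/M_i^--1=(q_i+O(\rho))\,\kappa,
\end{align}
where for now $q_i$ refers to the tip $b_-$. If $\kappa=0$, the same determinants show that the left side vanishes. For $i=2,B$, the identity is trivial. By (a), $0\le\kappa\lesssim\rho$.

By additivity, $M_i^-M_j^-/G'_{ij}=(q_i-q_j+O(\rho q_i))/d'_{b_-2}$. Inserting this and~\eqref{eq:slope} in~\eqref{eq:rank2} gives
\begin{align*}
\frac{G_{ij}}{G'_{ij}}-1=(e^\theta-1)\big((q_i-q_j)^2+O(\rho q_i)\big),\qquad e^\theta-1=\lambda\kappa\,\frac{G'_{b_-B}G'_{b_+B}}{d'_{b_-2}}.
\end{align*}
By (G1) and (G3), $G'_{b_-B}G'_{b_+B}\le d'_{b_-b_+}\le d'_{b_-2}$, so $\theta\le\kappa$. The old value of each $M_i$ is the same convex combination of $M_i^-$ and $M_i^+$. Hence the old and new $q_i$ agree up to factors $1+O(\rho)$, and all the claims follow.
\end{proof}

By Lemma~\ref{lem:compact}, the quantities $M$, $M_A$ and $G_{2B}$ change by bounded factors up to time $T$. By~\eqref{eq:flow}, so do all $G_{ij}$ not involving the tip, and hence so does $s$. Also, $q_A$ stays away from $0$ and $1$.

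For $\SLE_3$, equation~\eqref{eq:flow} holds without error and $\sigma^2=3\theta$. The last relation need not hold for a single lattice step. We compensate for this with a corrector, namely the Ptolemy defect
\begin{align*}
V=\frac{M^*-M_A}{M_A(0)},\qquad M^*=\frac{G_{AB}}{d_{12}+d_{2A}}.
\end{align*}
Regard $M^*$ as a function of $M,G_{2B},G_{AB},G_{2A}$, and let $q=d_{12}/(d_{12}+d_{2A})$. Its logarithmic derivatives in these variables are $q,\,-1,\,q,\,1-q$. Also $\frac12M^2\partial_M^2M^*=-q(1-q)M^*$ and $1-q^3-(1-q)^3=3q(1-q)$. Since $M$ and $M_A$ are martingales, Taylor's formula and Lemma~\ref{lem:step}(c) give
\begin{align}\label{eq:V}
|V|\lesssim\rho^2,\qquad|\Delta V|\lesssim\rho|\xi|+\theta,\qquad\sE_n[\Delta V]=-a\,(\sigma^2-3\theta)+O\big(\rho(\sigma^2+\theta)\big),
\end{align}
where $a=q(1-q)M^*/M_A(0)\asymp1$.

\subsection{Summing the Errors}

The exponent $5/8$ comes from the following estimate.

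\begin{lemma}\label{lem:SLE}
For $\SLE_3$ with driving function $W$, let $f_t(\zeta)=g_t^{-1}(W_t+\zeta)$. For $\eta\le1/2$,
\begin{align*}
\int_0^4\E\Big[|f_t'(i\eta)|^{-5/8}\,(\Im f_t(i\eta))^{-5/8}\ ;\ \max_{[0,t]}|W|\le2\Big]\,dt\lesssim\eta^{-3/8}\log(1/\eta).
\end{align*}
\end{lemma}
\begin{proof}
For each $t$, the pair $(f_t(i\eta),|f'_t(i\eta)|)$ has the law of $(Z_t,\Lambda_t)$ for the reverse flow~\cite{RS}
\[
dZ=-2\,dt/Z-\sqrt3\,d\mathsf B,\qquad d\log\Lambda=\Re(2/Z^2)\,dt,\qquad Z_0=i\eta,\quad\Lambda_0=1,
\]
where $\mathsf B$ is a Brownian motion. Write $Z=X+iY$. Then $d\log Y=2\,dt/|Z|^2$ and $Y\le5$. By It\^o's formula, $\mathsf M=\Lambda^{-5/8}Y^{-1/24}|Z|^{-1/3}$ is a local martingale, and $\mathsf N=\mathsf M|Z|/Y$ has drift
\[
\mathsf N\,\frac{-5X^2+\frac32Y^2}{|Z|^4}\le\frac{-5\mathsf N+\frac{13}2\mathsf M}{|Z|^2}.
\]
So the positive process $\mathsf N+\frac{13}4\mathsf M\log(5/Y)$ has drift at most $-5\mathsf N/|Z|^2$. Therefore
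\[
\E\int_0^4\mathsf N\,|Z|^{-2}\,dt\lesssim\eta^{-3/8}\log(1/\eta).
\]
On the event in the statement, $|f_t(i\eta)|$ is bounded. For bounded $Z$, we have
\[
\mathsf N|Z|^{-2}=\Lambda^{-5/8}Y^{-25/24}|Z|^{-4/3}\gtrsim(\Lambda Y)^{-5/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sE\sum_{n<T}\rho_n(\sigma_n^2+\theta_n)\lesssim R^{-5/8+\eps}$.
\end{lemma}
\begin{proof}
Fix a small $\eta$, and then a large $C_1$. The block $[0,T]$ has level $0$. Divide each block of level $k$ into consecutive blocks of size $\omega_{k+1}=\eta^{k+1}$, truncating the last one. For a block $I$ of level $k$ starting at time $n$, let $v_I=\omega_kR_n(\omega_k)^{-5/8}$. Call $I$ \textit{active} if $\omega_k\ge R^{-5/8}$, and $\omega_k\ge C_1v_{I'}$ for $I'=I$ and for all its ancestors $I'$. This is decided at the start of $I$. Ancestors of active blocks are active. An active block has $R_n(\omega_k)\ge C_1^{8/5}$ at its start and $h_n\lesssim\omega_k$ throughout.

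\smallskip\noindent\textit{Reduction to active blocks.}
Consider the deepest active block containing the step $n$. Its child containing $n$ is not active, and the values of $v$ for the two blocks are comparable. Hence
\begin{align}\label{eq:hn}
h_n\lesssim R^{-5/8}+\sum_{I\ni n,\ I\text{ active}}v_I.
\end{align}

\smallskip\noindent\textit{Variation in an active block.}
We claim that, conditionally on the past of an active block $I$ of level $k$,
\begin{align}\label{eq:var}
\sE\sum_{n\in I}(\sigma_n^2+\theta_n)\lesssim R^\eps\omega_k^2.
\end{align}
Suppose that $\ell=R^\eps\omega_k\le1$. At the start of $I$, choose stubs $c_\pm$ on the two sides of the tip, with images at distance about $20\ell$ from it. By Lemma~\ref{lem:step}(b), the interval $[u(c_-),u(c_+)]$ grows in time, so it contains all earlier values of $M$ in $I$. By Lemma~\ref{lem:step}(a), its relative length is $O(\ell^{1-\eps})$. If $\ell>1$, we use $M\asymp M_0$ instead. Since $M$ is a martingale, this bounds $\sE\sum\sigma_n^2$. By~\eqref{eq:V}, $c\,\theta\le\sE_n[\Delta V]+C\sigma^2$, and $|V|\lesssim R^\eps\omega_k^2$ on $I$. This proves~\eqref{eq:var}.

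\smallskip\noindent\textit{Recursion.}
Let $S_k=\sE\sum\omega_k^2v_I$, summed over the active blocks of level $k$. We show that
\begin{align}\label{eq:rec}
S_{k+1}\le C\log(1/\eta)\,S_k,
\end{align}
with $C$ independent of $\eta$. In this paragraph all constants are absolute. Rescale an active block to size one and starting time zero, and write $R'=R_0(1)$ for the radius of its frame. Let its last child run to its natural end. All children then lie in the block of size two with the same start. If $C_1$ is large, each child has expected duration $\gtrsim\eta^2$ by Lemma~\ref{lem:conv}, and $R_n(\eta)$ varies by a bounded factor during it. Thus
\[
\sE\sum_{\text{children }I'}\eta^2v_{I'}\lesssim\eta\,\sE\sum_nR_n(\eta)^{-5/8}\Delta t_n,
\]
where the last sum runs over the block of size two. With $f_n=g_n^{-1}(W_n+\cdot)$, the point $f_n(i\eta)$ stays bounded. Koebe's theorem for the frame of the block gives $R_n(\eta)\gtrsim R'\eta\,|f_n'(i\eta)|\Im f_n(i\eta)$. For fixed $\eta$, the resulting sum is bounded, and by Lemma~\ref{lem:conv} it converges in law to the corresponding integral for $\SLE_3$. So if $C_1$ is large, Lemma~\ref{lem:SLE} bounds the right side by
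\[
C\,\eta\cdot(R'\eta)^{-5/8}\cdot\eta^{-3/8}\log(1/\eta)=C\log(1/\eta)\,R'^{-5/8}.
\]
This is~\eqref{eq:rec}.

Finally, $S_0\lesssim R^{-5/8}$, and there are at most $1+\log R/\log(1/\eta)$ active levels. For $\eta$ small in terms of $\eps$, we get $\sum_kS_k\lesssim R^{-5/8+\eps}$. Together with~\eqref{eq:hn} and~\eqref{eq:var}, this proves the lemma.
\end{proof}

\subsection{The Approximate Martingale --- Proof of Proposition~\ref{prop:block}}

Since $d_{12}=G_{2B}/M$, we may regard $\Psi$ as a smooth function of $M$ and of the variables $G_{iB}$, $G_{i,i+1}$ with $i\ge2$. In these variables, equation~\eqref{eq:BPZ} at the first point reads
\begin{align}\label{eq:BPZ2}
\frac32M^2\partial_M^2\Psi=\sum(q_i-q_j)^2\,G_{ij}\,\partial_{G_{ij}}\Psi.
\end{align}
Here $d_{1i}$ in the definition of $q_i$ is replaced by the sum of the consecutive gaps, which does not affect~\eqref{eq:flow}. To verify~\eqref{eq:BPZ2}, substitute
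\[
G_{iB}=g_t'(y_i)^{1/2},\qquad G_{ij}=\frac{G_{iB}G_{jB}}{g_t(y_j)-g_t(y_i)},\qquad M=\frac{G_{2B}}{g_t(y_2)-W_t}
\]
along $\SLE_3$. With $d\theta=dt/(g_t(y_2)-W_t)^2$, we get $d\log G_{ij}=-(q_i-q_j)^2d\theta$, and $M$ is a local martingale with $d\langle M\rangle=3M^2d\theta$. By~\eqref{eq:BPZ}, $\Psi$ is a local martingale too.

Let $K=s_0M_0\hat G_0$, and write $\Psi=M\Phi_{\hat\alpha}+\Psi^\circ$. By Lemma~\ref{lem:deriv} and~\eqref{eq:Phi}, the logarithmic derivatives of $\Psi^\circ$ are $O(K)$. Those of $M\Phi_{\hat\alpha}$ are $O(K/s_0)$. However, this term is linear in the martingale $M$, and otherwise it involves only $G_{ij}$ with $i,j\ge3$. The increments of these are known before the step is taken, and $q_i\le s$ for them in~\eqref{eq:flow}. So Taylor's formula, \eqref{eq:flow} and~\eqref{eq:BPZ2} give
\begin{align*}
\sE_n[\Delta\Psi]=b\,(\sigma^2-3\theta)+O\big(K\rho(\sigma^2+\theta)\big),\qquad b=\tfrac12M^2\partial_M^2\Psi^\circ.
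\end{align*}
Let $\gamma=b/a$, with $a$ from~\eqref{eq:V}. It is a smooth function of $M$ and the $G_{ij}$, with logarithmic derivatives $O(K)$. Hence $|\Delta\gamma|\lesssim K(|\xi|+\theta)$ and $|\sE_n[\Delta\gamma]|\lesssim K(\sigma^2+\theta)$. By~\eqref{eq:V}, the main terms cancel in
\[
\sE_n[\Delta(\Psi+\gamma V)]=O\big(K\rho(\sigma^2+\theta)\big).
\]
Since $|\gamma V|\lesssim KR^{-1+\eps}$, the first assertion follows from Lemma~\ref{lem:sum}.

For the second, let $\Theta=\sum_{n<T}\theta_n$. Changing the measure gives
\[
\sE^2[(J_T/J_0)^{1/6}]=\sE^B[(M_T/M_0)^{5/6}e^{\Theta/6}].
\]
As $R\to\infty$, this converges to its value for $\SLE_3$, by Lemmas~\ref{lem:compact} and~\ref{lem:conv}. There $M^{5/6}e^{5\Theta/24}$ is a bounded martingale and $\Theta>0$. Since $5/24>1/6$, the limit is less than one.\qed

\section{Crossing Probabilities in Regular Polygons}\label{sec:proof}

We return to $D^0=L\Omega^\delta$, where $L=1/\delta$, and write $\PP$ for either of $\PP^\delta_\pm$. A $*$-path of faces may take diagonal steps. An interface has a nearest-neighbor $\oplus$ path on one side and a $\ominus$ $*$-path on the other.

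\subsection{Arm Estimates}

We use the value $21/8$ of the alternating four-arm exponent, together with arm separation~\cite[Theorem~1.2 and Section~5]{Wu}, in the following form.
\begin{itemize}
\item[(A1)] Conditionally on the spins outside an annulus of radii $1\le r\le r'$ in the domain, the interfaces and loops cross it at least four times with probability $\lesssim(r/r')^{21/8-\eps}$.
\item[(A2)] If $r$ is large and the annulus is at distance $\ge r'$ from the boundary, it is crossed by four well-separated alternating arms with prescribed landing intervals with probability $\gtrsim(r/r')^{21/8+\eps}$.
\end{itemize}
The boundary estimate that we need follows from~\eqref{eq:PW}.

\begin{lemma}\label{lem:arms}
Consider an annulus of radii $1\le r\le r'\lesssim L$ centered on $\partial D^0$. Conditionally on the spins outside it, the interfaces cross it at least twice with probability $\lesssim(r/r')^{5/3-\eps}$. This also holds with only two marked points.
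\end{lemma}
\begin{proof}
Cut the annulus into annuli of a large fixed ratio $\Lambda$. Discard the boundedly many which are too small, too large, or at the scale of a corner or a marked point. It suffices to bound the conditional probability in each remaining annulus by $C\Lambda^{-5/3}$, with $C$ independent of $\Lambda$. By the exterior discs, the part of $D^0$ in such an annulus lies in a slightly enlarged half-annulus. Each of its two sides has constant spin.

Suppose both sides are $\oplus$. A crossing interface gives a $\ominus$ $*$-crossing. By the FKG inequality, its probability is at most that in the enlarged half-annulus with $\oplus$ on the straight sides and $\ominus$ on the circular ones. By~\eqref{eq:PW} with $N=2$, this converges to the hypergeometric formula in~\cite[Section~1]{PW}, which is $O(\Lambda^{-5/3})$. Two $\ominus$ sides are treated by flipping the spins.

If the sides have opposite signs, there are at least three crossings. Reveal the nearest-neighbor $\ominus$ cluster of the $\ominus$ side within the annulus, together with its neighbors. The unrevealed region has $\oplus$ boundary conditions inside the annulus and still contains a $\ominus$ $*$-crossing. So the same bound applies.
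\end{proof}

\subsection{Separation of the Interfaces}

Fix $\alpha$, and order its links so that each one joins consecutive points among those not used earlier. In \textit{stage $k$}, we explore the interface from the first endpoint of the $k$-th link. We label the unused points cyclically so that this link is $\{1,2\}$. The symbols $\alpha$, $G$, $\hat G$, $s$, $\Phi_\alpha$ then refer to the unused points in the current domain, and time restarts from zero.

Let $O_i$ be the disc of radius $c_0L$ around the $i$-th marked point, with $c_0$ small. Define $r_n$ as the minimum of:
\begin{itemize}
\item $c_0L$;
\item the distances between distinct explored curves, finished or not;
\item the distance from each explored curve to the part of $\partial D^0$ outside the discs $O_i$ of the marked points that it has visited.
\end{itemize}
Fix a large constant $R_1$. Let $\mathcal C_k$ be the event that the first $k-1$ interfaces have the prescribed endpoints, and let $\mathcal A_k=\mathcal C_k\cap\{r_0\ge R_1\}$. On $\mathcal A_k$, let $\tau_*$ be the first time when $r_n<R_1$. It precedes the end of the interface, and $r_{\tau_*}\ge R_1-1$. Finally, put $\Xi=G_{12}\hat G/G\le1$. This is a $\PP$-supermartingale up to $\tau_*$, since $G_{12}/G$ is a martingale and $\hat G$ decreases.

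\begin{lemma}\label{lem:reg}
On $\mathcal A_k$, the marked stubs are $cr_n$-regular away from the tip for $n\le\tau_*$. At time zero, they are $cr_0$-regular.
\end{lemma}
\begin{proof}
The marked stubs divide the current boundary into arcs. Consider a cross-cut of diameter $t\le cr_n$ joining two different arcs. By the definition of $r_n$, there are two possibilities. Either it joins the two arcs at the tip, or it joins the two arcs at another marked stub and lies within $O(1+t)$ of that stub. At time zero, the tip behaves like the other stubs.

If two arcs have harmonic measure $\gtrsim1$ from $z$, Beurling's estimate gives a cross-cut between them within $O(\rad(z))$ of $z$. Every point of the core sees two nonadjacent arcs in this way, so $\rad\gtrsim r_n$ on the core.

A point $z$ on the geodesic from the core to a stub $i$ other than the tip sees the two arcs at $i$. So either $\rad(z)\gtrsim r_n$, or $z$ is within $O(\rad(z))$ of $i\in\partial D^0$. In the second case, \eqref{eq:pick} gives $\rad(z)\gtrsim r_n\exp(-\dist_{\rm hyp}(z,\text{core}))$. This is stronger than~\eqref{eq:regular}.
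\end{proof}

\begin{lemma}\label{lem:sep}
In stage $k$, we have $\E[\one_{\mathcal C_k}(1+r_0)^{-5/8}]\lesssim L^{-5/8+\eps}$. If $k<N$, then for every stopping time $\tau\le\tau_*$,
\begin{align*}
\E\big[\one_{\mathcal A_k}\,\Xi_\tau\,s_\tau\,r_\tau^{-5/8}\big]\lesssim L^{-5/8+\eps}.
\end{align*}
\end{lemma}
\begin{proof}
There are $O(\log L)$ dyadic scales. We fix a dyadic value $r\ge1$ of the minimum and distinguish how it is attained. The first assertion involves only Cases 1 and 2.

\textit{Case 1: two distinct interfaces come within $r$ of each other.} Suppose this happens at distance $\asymp\ell\ge r$ from $\partial D^0$, where $\ell=r$ includes smaller distances. There are $O(L\ell/r^2)$ possible locations. The annulus from $r$ to $\ell$ is crossed four times, and a boundary annulus from $\ell$ to $L$ is crossed twice, up to constant factors in the radii. By (A1) and Lemma~\ref{lem:arms}, the probability is at most of order
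\[
\frac{L\ell}{r^2}\Big(\frac r\ell\Big)^{21/8-\eps}\Big(\frac\ell L\Big)^{5/3-\eps}=\Big(\frac rL\Big)^{5/8-\eps}\Big(\frac\ell L\Big)^{1/24}.
\]

\textit{Case 2: a finished interface comes within $r$ of $\partial D^0$, away from its endpoints.} By Lemma~\ref{lem:arms}, the probability is $\lesssim(L/r)(r/L)^{5/3-\eps}=(r/L)^{2/3-\eps}$.

\textit{Case 3: the current curve comes within $r$ of $\partial D^0\setminus(O_1\cup O_2)$.} As $\Xi$ is a supermartingale, we may evaluate it at the first such time. The probability of the exploration so far, times $\Xi$, equals its weight times $G_{12}\hat G/G_{D^0}(\text{all})$. The current curve does not touch the earlier ones, so we may compute the weight by exploring it first. Summing over the earlier curves then gives a factor of at most $G_{D^0}(\text{used})$. By (G1),
\[
G_{D^0}(\text{used})\,\hat G/G_{D^0}(\text{all})\le1/G_{D^0}(1,2),
\]
and $G_{12}$ only increases when the earlier curves are ignored. So the expectation of $\Xi$ on this event is at most the probability of the event under $\sP^2$ in $D^0$. That is $\lesssim(r/L)^{2/3-\eps}$, as in Case 2.

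\textit{Case 4: the current curve comes within $r$ of $\partial D^0\cap O_2$.} It then enters a disc of radius $O(r)$ around a point $w$ of an $r$-net of this set. Continue the interface to its end under $\PP$. Let $\ell\ge r$ be the dyadic order of the diameter of its part after the first entrance. Let $m$ be the larger of $\ell$ and the dyadic order of the distance from the stub $2$ to the earlier curves, capped at $L$. Given $\ell$, there are $O(\ell/r)$ choices of $w$. The annuli around $w$ from $r$ to $\ell$ and from $m$ to $L$ are each crossed twice.

We claim that $s_\tau\lesssim(\ell/m)^{1-\eps}$. We may assume that $\ell$ is much smaller than $m$, so the interface ends at $2$. Every path in $D_\tau$ from the arc $(1\,2)$ to the arc $(3\,B)$ meets the rest of the interface. So it crosses an annulus around $2$ with radii of orders $\ell$ and $m$. By the exterior disc, the extremal distance between the two arcs is at least $\frac1\pi\log(m/\ell)-C$. Thus the cross-ratio $\chi$ of $1,2,3,B$ is $O(\ell/m)$. Proposition~\ref{prop:ptolemy} applies because $\rad\gtrsim R_1$ on the core, and it gives the claim.

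The contribution of given $r,\ell,m$ is therefore at most $L^\eps$ times
\[
\frac\ell r\Big(\frac r\ell\Big)^{5/3}\Big(\frac mL\Big)^{5/3}\,\frac\ell m\,r^{-5/8}=L^{-5/8}\Big(\frac r\ell\Big)^{1/24}\Big(\frac\ell m\Big)^{3/8}\Big(\frac mL\Big)^{25/24}.
\]
Summing over the scales in the four cases completes the proof.
\end{proof}

\subsection{The Rate of Convergence --- Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the upper bound]
Let $e_k=\E[\one_{\mathcal A_k}|G_\alpha-\Phi_\alpha|/G]$, evaluated at the start of stage $k$. Then $e_N=0$. By Proposition~\ref{prop:initial} and~\eqref{eq:Phi}, the error in the theorem is at most $e_1+O(L^{-1+\eps})$. It therefore suffices to show that
\begin{align}\label{eq:ind}
e_k\le e_{k+1}+O(L^{-5/8+\eps}).
\end{align}
Work in stage $k<N$, on the event $\mathcal A_k$, and write $P=\Phi_\alpha/G$ and $\hat P=\Phi_{\hat\alpha}/\hat G$.

\smallskip\noindent\textit{Up to time $\tau_*$.}
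Let $\tau_0=0$. Let $\tau_{j+1}$ be the minimum of $\tau_*$ and the time $T$ of Section~\ref{sec:loewner} for the domain at time $\tau_j$. Apply Proposition~\ref{prop:block} with Lemma~\ref{lem:reg}, and change the measure from $\sP^B$ to $\PP$. This gives
\[
\big|\E[P_{\tau_{j+1}}\mid\mathcal F_{\tau_j}]-P_{\tau_j}\big|\lesssim\one\{\tau_j<\tau_*\}\,\Xi_{\tau_j}s_{\tau_j}r_{\tau_j}^{-5/8+\eps}.
\]
By Lemma~\ref{lem:sep}, the right side has expectation $O(L^{-5/8+\eps})$ for every $j$.

For large $j$ we use the second part of Proposition~\ref{prop:block}. By (G1), $1\le J\le G_{12}^{-2}$, so
\[
\E[\one\{\tau_j<\tau_*\}\,\Xi_{\tau_j}\mid\mathcal F_0]\le\Xi_0\,\sP^2[\tau_j<\tau_*]\le(1-c)^j\,\Xi_0J_0^{1/6}\le(1-c)^j/G_0.
\]
The weights of the earlier curves sum to at most one, so $\E[\one_{\mathcal A_k}/G_0]\le1/G_{D^0}(\text{all})$. This is at most $L^C$, by the Russo--Seymour--Welsh bounds~\cite{CDH} and the FKG inequality along a Whitney chain. So only $O(\log L)$ values of $j$ matter, and
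\begin{align}\label{eq:first}
\E\Big[\one_{\mathcal A_k}\big|\E[P_{\tau_*}\mid\mathcal F_0]-P_0\big|\Big]\lesssim L^{-5/8+\eps}.
\end{align}

\smallskip\noindent\textit{After time $\tau_*$.}
Condition on $\mathcal F_{\tau_*}$. Unprimed quantities refer to time $\tau_*$, and primed ones to the end of the stage. Lemmas~\ref{lem:deriv} and~\ref{lem:damp} give
\[
P=\Xi\,(\hat P+O(s)),\qquad\PP[\mathcal C_{k+1}\mid\mathcal F_{\tau_*}]=\Xi\,(1+O(s)).
\]
By Lemma~\ref{lem:reg}, Proposition~\ref{prop:ptolemy} and~\eqref{eq:Phi}, $\hat P$ is bounded, and so is $\hat P'$ on $\mathcal A_{k+1}$. With Lemma~\ref{lem:deriv}, this gives
\[
|\hat P'-\hat P|\lesssim\sum_{3\le i<j}(1-G'_{ij}/G_{ij})\qquad\text{on }\mathcal A_{k+1}.
\]
On $\mathcal C_{k+1}$, the law of the rest of the interface is at most $\Xi\,\sP^2$. Lemma~\ref{lem:damp} for the four stubs $1,2,i,j$, together with~\eqref{eq:sij}, gives $\sE^2[1-G'_{ij}/G_{ij}]\lesssim s$. Altogether,
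\begin{align}\label{eq:second}
P=\E[\one_{\mathcal A_{k+1}}\hat P'\mid\mathcal F_{\tau_*}]+O\big(\Xi s+\PP[\mathcal C_{k+1}\setminus\mathcal A_{k+1}\mid\mathcal F_{\tau_*}]\big).
\end{align}
Since $r_{\tau_*}<R_1$, Lemma~\ref{lem:sep} shows that the error term has expectation $O(L^{-5/8+\eps})$.

The relabeling at the start of the next stage changes $\hat P'$ by $O(r_0^{-5/4+\eps})$, by~\eqref{eq:Phi}. This also has expectation $O(L^{-5/8+\eps})$, by Lemma~\ref{lem:sep}. On the other hand, the exact probability $G_\alpha/G$ at time zero is the conditional expectation of $\one_{\mathcal C_{k+1}}G'_{\hat\alpha}/\hat G'$. Subtracting, and using~\eqref{eq:first} and~\eqref{eq:second}, we obtain~\eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\mathcal L$ be the set of link patterns in which no link separates the arcs $(x_1\,x_2)$ and $(x_3\,x_4)$. Under $\PP_+^\delta$, the event $\{\vartheta^\delta\in\mathcal L\}$ means that a nearest-neighbor $\oplus$ path joins these arcs. Under $\PP^\delta_-$, after flipping all spins, it means that a $\oplus$ $*$-path joins them. Therefore
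\begin{align}\label{eq:gap}
\PP^\delta_-[\vartheta^\delta\in\mathcal L]-\PP^\delta_+[\vartheta^\delta\in\mathcal L]=\PP_+^\delta[\text{a $\oplus$ $*$-path joins the arcs, but no nearest-neighbor one}].
\end{align}
Both probabilities on the left have the same limit. So it suffices to bound~\eqref{eq:gap} below by $L^{-5/8-\eps}$.

Fix a disc of radius $\asymp L$ well inside $D^0$. For a vertex $v$ in it, let $E_v$ be the event that:
\begin{itemize}
\item the four spins around $v$ alternate;
\item the two $\oplus$ faces are joined by nearest-neighbor $\oplus$ paths to $(x_1\,x_2)$ and $(x_3\,x_4)$, respectively;
\item the two $\ominus$ faces are joined by $\ominus$ $*$-paths to $(x_2\,x_3)$ and $(x_4\,x_5)$, respectively, with indices modulo $2N$.
\end{itemize}
Each $E_v$ implies the event in~\eqref{eq:gap}. We have $\PP^\delta_+[E_v]\gtrsim L^{-21/8-\eps}$ by (A2). Indeed, well-separated arms extend to the four arcs at constant cost by the Russo--Seymour--Welsh bounds and the FKG inequality, and to $v$ by changing boundedly many spins. If $|v-v'|\asymp r$, then (A1) in three disjoint annuli gives
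\[
\PP^\delta_+[E_v\cap E_{v'}]\lesssim L^\eps\,r^{-21/4}\,(r/L)^{21/8}.
\]
Since $21/8>2$, the number $\mathcal N$ of vertices where $E_v$ occurs satisfies $\E[\mathcal N]\gtrsim L^{-5/8-\eps}$ and $\E[\mathcal N^2]\lesssim L^{-5/8+\eps}$. By the Cauchy--Schwarz inequality, $\PP^\delta_+[\mathcal N>0]\gtrsim L^{-5/8-3\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
A quarter turn of the square exchanges the two boundary conditions and the two link patterns. So the two probabilities on the left of~\eqref{eq:gap} add up to one. Their difference is positive and equals $L^{-5/8+o(1)}$, and the smaller one is the probability in the statement.
\end{proof}

\end{document}
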